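\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\bfdef}[1]{{\bf \emph{#1}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\title{Lifting and reality for Prym--Brill--Noether loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the lifting problem for special Prym divisors on a generic folded
chain of loops. As a consequence, the finite Prym--Brill--Noether problems
can have all of their solutions real, or all of them $p$-adic.
\end{abstract}

\maketitle

\section{The Cartwright--Jensen--Payne theorem}
\label{sec:CJP}

Let $K$ be an algebraically closed field of characteristic zero, complete
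with respect to a surjective valuation $\val : K^\times \to \RR$.
A \bfdef{chain of loops} of genus $h$ is a metric graph $\Gamma$ made of
circles $\gamma_1, \dots, \gamma_h$, with distinct points
$v_k, w_k \in \gamma_k$, and of segments joining $w_k$ to $v_{k+1}$.
Write $\ell_k$ for the length of $\gamma_k$, and put
$$e_k := [w_k - v_k] \in \Pic^0(\gamma_k) \cong \RR/\ell_k\ZZ\,.$$
Let $X$ be a smooth projective curve of genus $h$ over $K$ with skeleton
$\Gamma$. The retraction $X(K) \to \Gamma$ is surjective, and induces a
homomorphism $\Trop : \Pic(X) \to \Pic(\Gamma)$ which respects degrees and
canonical classes. By Baker's specialization lemma~\cite{Bak}, the rank of
$\Trop L$ is at least $h^0(L)-1$. Thus $\Trop$ sends the locus $W^r_d(X)$ of
classes of degree $d$ and rank at least $r$ into the corresponding locus
$W^r_d(\Gamma)$. This inclusion underlies the tropical proof of the
Brill--Noether theorem~\cite{CDPR}. The \bfdef{lifting problem} asks when it
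is an equality.

\begin{theorem}[Cartwright--Jensen--Payne~\cite{CJP}]
\label{thm:CJP}
If every $e_k$ has order greater than $2h-2$ (possibly infinite), then
$\Trop W^r_d(X) = W^r_d(\Gamma)$.
\end{theorem}

We will need a description of $W^r_d(\Gamma)$ for $d=h-1$, with no assumption
on the $e_k$. Let $\pi_k : \Gamma \to \gamma_k$ be the retraction which sends
everything to the left of $\gamma_k$ to $v_k$, and everything to the right to
$w_k$. We use the same symbol for the induced map on divisor classes. The
\bfdef{coordinates} of $D \in \Pic^{h-1}(\Gamma)$ are
$$\xi_k(D) := \pi_k D - (k-1)v_k - (h-k)w_k \ \in\ \Pic^0(\gamma_k)\,.$$
They identify $\Pic^{h-1}(\Gamma)$ with $\prod_k \Pic^0(\gamma_k)$. The
canonical divisor has $\pi_k K_\Gamma = (2k-2)v_k + (2h-2k)w_k$, so
$\xi_k(K_\Gamma - D) = -\xi_k(D)$.

\begin{theorem}[Pflueger~\cite{Pfl}]
\label{thm:tableau}
A class $D \in \Pic^{h-1}(\Gamma)$ has rank at least $r$ if and only if there
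is a map $t : \{0, \dots, r\}^2 \to \{1, \dots, h\}$, strictly increasing in
each variable, such that
$$\xi_k(D) = (i-j)e_k \quad \text{whenever } k = t(i,j)\,.$$
In particular, $D$ is effective if and only if one of its coordinates is zero.
\end{theorem}

For an \'etale double cover, the role of $W^r_d$ is played by the
Prym--Brill--Noether loci $V^r$ of Welters~\cite{Wel}. Len and
Ulirsch~\cite{LU} introduced their tropical counterparts on a folded chain of
loops, and used specialization to bound $\dim V^r$. Creech, Len, Ritter and
Wu~\cite{CLRW} studied these tropical loci further, and counted their points
in the finite case. Specialization does not tell us which points of the
tropical locus come from $V^r$. Neither does Theorem~\ref{thm:CJP}: the middle
loop of a folded chain has $e_k$ of order two, and in any case a lift must be
found inside the Prym variety.

In Section~\ref{sec:prym} we show that on a generic folded chain every point
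lifts, and lifts uniquely when the locus is finite
(Theorem~\ref{thm:main}). In Section~\ref{sec:more} we deduce that the number
of points computed by De Concini and Pragacz~\cite{DCP} is attained over $\RR$
and over $\QQ_p$. For the corresponding question about ordinary linear series,
see Osserman~\cite{Oss}.

\section{The theorem for Prym varieties}
\label{sec:prym}

Fix integers $g \geq 2$ and $r \geq 1$, and put
$$h = 2g-1\,, \qquad N = \tfrac{r(r+1)}{2}\,, \qquad \rho = g-1-N\,.$$
A \bfdef{folded chain} is a chain $\Gamma$ of $h$ loops, together with an
isometric involution $\iota$ without fixed points, such that
$\iota(v_k) = w_{2g-k}$ for all $k$. Then $\iota e_k = -e_{2g-k}$. On the
middle loop $\gamma_g$ the involution is the antipodal map; it acts trivially
on $\Pic^0(\gamma_g)$, and $e_g$ has order two. We call $\Gamma$
\bfdef{generic} if $e_1, \dots, e_{g-1}$ have order greater than $2r$.

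Throughout this section, $\Gamma$ is a generic folded chain, and $X \to C$ is
any \'etale double cover of a curve of genus $g$ such that $X$ has skeleton
$\Gamma$ and the covering involution, also denoted $\iota$, induces the given
involution of $\Gamma$. Let $J = \Pic^0(X)$. Fix $p \in X(K)$ retracting to
$v_1$, and let $q = \iota p$. Adding $\Trop(p-q)$ to a class subtracts $e_k$
from its $k$th coordinate, for every $k$. If $x,y \in X(K)$ both retract into
$\gamma_m$, then adding $\Trop(x-y)$ changes only the $m$th coordinate.

We recall the classical facts that we need. By Mumford~\cite{Mum1, Mum2}, the
line bundles on $X$ with norm $\omega_C$ form two cosets of the Prym variety
$(1-\iota)J$. They are distinguished by the parity of $h^0$, and interchanged
by twisting by $p-q$. Let $P \subset \Pic^{h-1}(X)$ be the coset on which
$h^0 \equiv r+1 \pmod 2$. For $A \in J$, consider the theta divisor
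$$\Theta_A := \{L \in \Pic^{h-1}(X) \mid h^0(L \otimes A) > 0\}\,.$$
Its restriction to $P$ has numerical class $2\Xi$, where $\Xi$ is ample and
$\Xi^{g-1} = (g-1)!$. The \bfdef{Prym--Brill--Noether locus} is
$$V^r(X) := \{L \in P \mid h^0(L) \geq r+1\}\,.$$
Locally on $P$ there is an orthogonal bundle $\mathcal{E}$ with maximal
isotropic subbundles $\mathcal{U}, \mathcal{U}'$, such that
$\mathcal{U} \to \mathcal{E}/\mathcal{U}'$ computes the cohomology of $L$. As
in~\cite{DCP}, we give $V^r(X)$ the scheme structure pulled back from the
corresponding reduced Schubert variety in the orthogonal Grassmannian. The
minors which define $W^r_{h-1}(X)$ vanish on this Schubert variety, so
$V^r(X)$ is a closed subscheme of $W^r_{h-1}(X)$.

\begin{theorem}[Bertram~\cite{Ber}, De Concini--Pragacz~\cite{DCP}]
\label{thm:class}
If $\rho \geq 0$, then $V^r(X)$ is non-empty and all of its components have
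dimension at least $\rho$. If its dimension equals $\rho$, its numerical class
is
$$2^{r(r-1)/2} \prod_{i=1}^r \frac{(i-1)!}{(2i-1)!}\; \Xi^N
\ =\ \frac{\Xi^N}{H}\,, \qquad \text{where } H := \prod_{i=1}^r (2i-1)!!\,.$$
\end{theorem}

On the tropical side, let $\Pi \subset \Pic^{h-1}(\Gamma)$ be the torus defined
by
$$\xi_{2g-k} = -\iota \xi_k \quad (k=1, \dots, g-1)\,, \qquad \xi_g = re_g\,.$$
It is parametrized by $\xi_1, \dots, \xi_{g-1}$, and is one of the two
components of the locus $D + \iota D = K_\Gamma$. The condition on $\xi_g$ is
the tropical form of the parity condition. The \bfdef{tropical
Prym--Brill--Noether locus} $V^r(\Gamma)$ is the set of classes in $\Pi$ of
rank at least $r$.

A \bfdef{staircase tableau} is an injective map
$$s : \{(i,j) \in \ZZ_{\geq 0}^2 \mid i+j \leq r-1\} \to \{1, \dots, g-1\}$$
which is increasing in each variable. The hook lengths of the staircase have
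product $H$. Hence there are $\binom{g-1}{N} N!/H$ such tableaux if
$\rho \geq 0$, and none otherwise. The $\rho$ indices $k<g$ which are not
entries of $s$ are called \bfdef{free}. Their coordinates parametrize the torus
$$T_s := \{D \in \Pi \mid \xi_k(D) = (i-j)e_k
\text{ whenever } k = s(i,j)\}\,.$$
The next lemma is essentially contained in~\cite{LU, CLRW}; we give a proof in
our notation.

\begin{lemma}
\label{lem:inclusion}
We have $\Trop P \subset \Pi$, and
$\Trop V^r(X) \subset V^r(\Gamma) \subset \bigcup_s T_s$.
\end{lemma}

\begin{proof}
If $L$ has norm $\omega_C$, then $L \otimes \iota^* L = \omega_X$, which gives
$\xi_{2g-k} = -\iota\xi_k$. Twisting by $(1-\iota)J$ leaves $\xi_g$ unchanged,
and changes $\xi_1, \dots, \xi_{g-1}$ arbitrarily. We may therefore choose $L$
in the coset where $h^0$ is odd, with $\xi_k(\Trop L) \neq 0$ for all
$k \neq g$. Since $L$ is effective, $\xi_g = 0$ on this coset. Twisting by
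$p-q$ shows that $\xi_g = e_g$ on the other. Thus $\Trop P \subset \Pi$, and
specialization gives $\Trop V^r(X) \subset V^r(\Gamma)$.

Now let $D \in V^r(\Gamma)$, and let $t$ be as in Theorem~\ref{thm:tableau}.
For $a \in \ZZ$, we have $\xi_k(D) = ae_k$ if and only if
$\xi_{2g-k}(D) = ae_{2g-k}$. It follows that
$$t'(i,j) := 2g - t(r-j,r-i)$$
also satisfies the conditions of Theorem~\ref{thm:tableau}, and hence so does
$\min(t,t')$. When $i+j = r$ we have $t+t' = 2g$, so the minimum is at most
$g$. Its restriction $s$ to the staircase therefore has entries less than $g$.
If $s(i,j) = s(i',j')$, then $i-j = i'-j'$ because $\Gamma$ is generic, and so
$(i,j) = (i',j')$ because $s$ is strictly increasing. Thus $s$ is a staircase
tableau, and $D \in T_s$.
\end{proof}

To reverse these inclusions, we place finite slices of $V^r(X)$ inside
transverse intersections of ordinary theta divisors, and then count. The use of
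theta divisors containing $W^r_d$ is due to Cartwright, Jensen and
Payne~\cite{CJP}. Deducing reducedness and reality for an orthogonal problem
from an ordinary one that contains it is a device used by Purbhoo~\cite{Pur} in
Schubert calculus.

\begin{lemma}
\label{lem:contain}
If $E$ and $F$ are effective divisors of degree $r$ on $X$, then $V^r(X)$ is a
closed subscheme of $\Theta_{F-E}$.
\end{lemma}

\begin{proof}
Choose a divisor $G \geq F$ of large degree $d$. Locally on $\Pic^{h-1}(X)$,
the ideal of $W^r_{h-1}(X)$ is generated by the minors of size $d-r$ of the
$d \times d$ matrix of
$$H^0(L(G)) \to H^0\big(L(G)/L\big)\,,$$
while $\Theta_{F-E}$ is defined by the determinant of
$$H^0(L(G)) \to H^0\big(L(G)/L(F-E)\big)\,.$$
Both targets surject onto $H^0(L(G)/L(F))$. In frames adapted to these
surjections, the two matrices have $d-r$ rows in common. Expanding the
determinant along these rows shows that it lies in the ideal of
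$W^r_{h-1}(X)$.
\end{proof}

\begin{lemma}
\label{lem:unique}
Let $D \in \Pi$ and $A_1, \dots, A_{g-1} \in J$. Suppose that for each $k$, the
class $D + \Trop A_k$ has exactly one zero coordinate, and that its index is
$k$ or $2g-k$. Then the scheme
$$P \cap \Theta_{A_1} \cap \dots \cap \Theta_{A_{g-1}}$$
has at most one point $L$ with $\Trop L = D$, and such a point is isolated and
reduced.
\end{lemma}

\begin{proof}
Orient the loops so that $\iota$ preserves orientations. We use the following
standard facts about the uniformization of $J$; see~\cite{BL, BR, FRSS}. We
have $J^{\mathrm{an}} = T^{\mathrm{an}}/\Lambda$, where $T$ is the torus with
character lattice $H_1(\Gamma,\ZZ)$. The loops give coordinates
$u_1, \dots, u_h$ on $T$, and $\val$ maps $\Lambda$ isomorphically onto
$\bigoplus_m \ell_m\ZZ$. If $u \in T(K)$ represents $A \in J$, then
$\pi_m \Trop A = \val u_m$ in $\RR/\ell_m\ZZ$. The involution preserves
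$\Lambda$ and exchanges $u_m$ with $u_{2g-m}$. Finally, for
$M \in \Pic^{h-1}(X)$, the divisor $\{A \in J \mid h^0(M \otimes A) > 0\}$
pulls back to the divisor of a convergent series
\begin{equation}
\label{eq:theta}
\theta_M = \sum_{\nu \in \ZZ^h} a_\nu u^\nu\,, \qquad
\val a_\nu = \sum_{m=1}^h \big(\tfrac12 \ell_m \nu_m^2 + b_m \nu_m\big)\,,
\end{equation}
for some real numbers $b_m$ depending on $M$.

We first determine the leading terms of $\theta_M$. At a point with
$\val u = x$, the valuation of $a_\nu u^\nu$ is the sum over $m$ of
$\tfrac12\ell_m\nu_m^2 + (b_m+x_m)\nu_m$. The $m$th summand is minimized by two
consecutive integers if $b_m + x_m \equiv \ell_m/2 \pmod{\ell_m}$, and by a
single integer otherwise. Fix $m$, take $x_m = \ell_m/2 - b_m$, and choose the
other $x_l$ so that $\xi_l(\Trop M) + x_l \neq 0$. The minimum is then attained
by more than one term, so $\theta_M$ has a zero of valuation $x$. This zero is
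an effective class, which forces $\xi_m(\Trop M) + x_m = 0$. Hence
$$\xi_m(\Trop M) = b_m - \ell_m/2 \quad \text{in } \RR/\ell_m\ZZ\,.$$
Now take $x = 0$. If $\xi_m$ is the only zero coordinate of $\Trop M$, then
exactly two terms of~\eqref{eq:theta} have least valuation, and their exponents
differ by one in position $m$. Up to a monomial factor, we thus have
\begin{equation}
\label{eq:binomial}
\theta_M = u_m - c + \phi(u)\,, \qquad |c| = 1\,, \quad \|\phi\| < 1\,,
\end{equation}
where $\|\phi\|$ is the largest absolute value of a coefficient of $\phi$.

Next we parametrize the fibre of $P$ over $D$. We may assume it contains a
point $L_0$. The Prym variety is the image in $J$ of the subtorus
$$T^- := \{u/\iota u \mid u \in T\}
= \{u \mid u_g = 1,\ u_{2g-k} = u_k^{-1} \text{ for } k<g\}\,,$$
which has coordinates $u_1, \dots, u_{g-1}$. The map from $T^-$ to the Prym
variety is an immersion between smooth analytic spaces of dimension $g-1$, and
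hence is a local isomorphism. Suppose $u \in T^-(K)$ has trivial
tropicalization. Choose $\lambda \in \Lambda$ with $\val \lambda_k = \val u_k$
for $k<g$, and $\val \lambda_k = 0$ for $k \geq g$. Then
$\lambda/\iota\lambda \in \Lambda \cap T^-$ has the same valuation as $u$.
Consequently, every point of $P$ over $D$ is the twist of $L_0$ by a point of
$T^-$ with $|u_1| = \dots = |u_{g-1}| = 1$.

Apply~\eqref{eq:binomial} to $M = L_0 \otimes A_k$, and restrict to $T^-$. If
$m = 2g-k$, multiply also by $-c^{-1}u_k$. The equations of our scheme become
$$u_k = c_k + \phi_k(u_1, \dots, u_{g-1})\,, \qquad k = 1, \dots, g-1\,,$$
with $|c_k| = 1$ and $\|\phi_k\| < 1$. If $u$ and $u'$ are two solutions whose
coordinates have absolute value one, then
$$\max_k |u_k - u'_k| \leq \big(\max_k \|\phi_k\|\big) \max_k |u_k - u'_k|\,,$$
so $u = u'$. At a solution, the Jacobian matrix is congruent to the identity
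modulo the maximal ideal of the valuation ring. The solution is therefore
isolated and reduced.
\end{proof}

We now choose the slices. Assume $\rho \geq 0$. For $B \in J$ and $k<g$, define
two elements of $\Pic^0(\gamma_k)$ by
$$\beta_k(B) := -\pi_k \Trop B\,, \qquad
\beta'_k(B) := \iota\, \pi_{2g-k} \Trop B\,.$$
For $D \in \Pi$, the $k$th coordinate of $D + \Trop B$ vanishes exactly when
$\xi_k(D) = \beta_k(B)$, and the $(2g-k)$th vanishes exactly when
$\xi_k(D) = \beta'_k(B)$. We say that $B_1, \dots, B_\rho \in J$ are
\bfdef{admissible} if
\begin{itemize}
\item for each $k<g$, the $2\rho$ elements $\beta_k(B_l), \beta'_k(B_l)$ are
distinct, and none of them is $ae_k$ for an integer $a$ with $|a| \leq r$;
\item $re_g + \pi_g \Trop B_l \neq 0$ for each $l$.
\end{itemize}
Admissible classes exist, since the projections $\pi_m \Trop B_l$ can be
prescribed arbitrarily. Given such classes, put
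\begin{align*}
Z &:= V^r(X) \cap \Theta_{B_1} \cap \dots \cap \Theta_{B_\rho}\,, \\
\Sigma &:= \big\{D \in {\textstyle\bigcup_s T_s} \ \big|\
D + \Trop B_l \text{ is effective for } l = 1, \dots, \rho\big\}\,.
\end{align*}

\begin{proposition}
\label{prop:slice}
The scheme $Z$ is reduced and consists of
$$n := \frac{2^\rho\,(g-1)!}{H}$$
points. The map $\Trop : Z \to \Sigma$ is a bijection.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:inclusion}, $\Trop Z \subset \Sigma$. Let $D \in \Sigma$, and
choose $s$ with $D \in T_s$. For each $l$ there is an index $k<g$ such that
$\xi_k(D)$ is $\beta_k(B_l)$ or $\beta'_k(B_l)$. By admissibility, this $k$ is
free, and it cannot serve two values of $l$. As there are only $\rho$ free
indices, we obtain a bijection $l \mapsto k(l)$ onto the free indices.
Moreover, $D + \Trop B_l$ has exactly one zero coordinate, with index $k(l)$ or
$2g-k(l)$. The class $D$ is determined by $s$, the bijection, and these $\rho$
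binary choices. Therefore
\begin{equation}
\label{eq:upper}
\#\Sigma \ \leq\ \binom{g-1}{N}\frac{N!}{H} \cdot \rho! \cdot 2^\rho \ =\ n\,.
\end{equation}

We claim that $Z$ has at most one point over $D$, and is reduced there. We
construct classes $A_1, \dots, A_{g-1}$ to which Lemma~\ref{lem:unique}
applies. For the free indices, take $A_{k(l)} = B_l$. For an entry
$k = s(i,j)$, put $a = i-j$, and consider
$$I := \{m \mid \xi_m(D) = ae_m\}\,.$$
By genericity and admissibility, the elements of $I$ less than $g$ are
precisely the entries of $s$ on the diagonal through $(i,j)$. There are
$\lceil (r-|a|)/2 \rceil$ of these. The set $I$ is invariant under
$m \mapsto 2g-m$, and it contains $g$ if and only if $r-|a|$ is even. In either
case, $\#I = r-|a|+1$. For each $m \in I \setminus \{k\}$, choose
$x_m, y_m \in X(K)$ retracting to distinct points of $\gamma_m$, and let
$$A_k := a(p-q) + \sum_{m \in I \setminus \{k\}} (x_m - y_m)\,.$$
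The zero coordinates of $D + a\Trop(p-q)$ are those indexed by $I$, and the sum
makes all but the $k$th of them non-zero. Thus $\xi_k$ is the only zero
coordinate of $D + \Trop A_k$. Furthermore, $A_k$ is a difference of two
effective divisors of degree $|a| + (r-|a|) = r$. By Lemma~\ref{lem:contain},
we have an inclusion of schemes
$$Z \subset P \cap \Theta_{A_1} \cap \dots \cap \Theta_{A_{g-1}}\,,$$
and the claim follows from Lemma~\ref{lem:unique}.

We now know that $Z$ is finite and reduced, and that it injects into $\Sigma$.
Since the $\Theta_{B_l}$ are ample, no component of $V^r(X)$ has dimension
greater than $\rho$. By Theorem~\ref{thm:class}, $V^r(X)$ has pure dimension
$\rho$, and the intersection defining $Z$ is proper. The multiplicity of a
proper intersection at a point is at most its length, so
$$\#Z \ \geq\ [V^r(X)] \cdot (2\Xi)^\rho
\ =\ \frac{2^\rho\, \Xi^{g-1}}{H} \ =\ n\,.$$
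Together with~\eqref{eq:upper}, this gives $\#Z = \#\Sigma = n$.
\end{proof}

\begin{theorem}
\label{thm:main}
For every \'etale double cover $X \to C$ whose skeleton is a generic folded
chain $\Gamma$,
$$\Trop V^r(X) = V^r(\Gamma)\,.$$
If $\rho = 0$, then $V^r(X)$ is reduced, and each of the $N!/H$ points of
$V^r(\Gamma)$ has exactly one lift.
\end{theorem}

\begin{proof}
If $\rho<0$, both sides are empty by Lemma~\ref{lem:inclusion}. If $\rho = 0$,
then $Z = V^r(X)$ and $\Sigma = \bigcup_s T_s$, so the result follows from that
lemma and Proposition~\ref{prop:slice}.

Suppose $\rho>0$. It suffices to show that $T_s \subset \Trop V^r(X)$ for every
staircase tableau $s$. Let $D \in T_s$ be a class none of whose free
coordinates is of the form $ae_k$ with $|a| \leq r$. Number the free indices
$k(1), \dots, k(\rho)$, and choose admissible $B_1, \dots, B_\rho$ with
$\beta_{k(l)}(B_l) = \xi_{k(l)}(D)$. Then $D \in \Sigma$, so $D$ lifts by
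Proposition~\ref{prop:slice}.

Such classes are dense in $T_s$, so it remains to see that $\Trop V^r(X)$ is
closed. The map $\Trop$ extends continuously to the Berkovich analytification
of $\Pic^{h-1}(X)$, and the image of the compact space $V^r(X)^{\mathrm{an}}$
is closed. As $\val$ is surjective, each fibre of the extended map is a
translate of the strictly affinoid domain $|u_1| = \dots = |u_h| = 1$. Its
intersection with $V^r(X)^{\mathrm{an}}$ is again strictly affinoid, and so has
a $K$-point whenever it is non-empty. Hence the image of
$V^r(X)^{\mathrm{an}}$ equals $\Trop V^r(X)$.
\end{proof}

\section{Consequences}
\label{sec:more}

A lift which is unique is also rational. Let $K_0 \subset K$ be a complete
discretely valued subfield. We call a curve over $K_0$ \bfdef{split} if it has
a regular semistable model whose special fibre is a union of projective lines
over the residue field, meeting at rational points.

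\begin{theorem}
\label{thm:rational}
In Proposition~\ref{prop:slice}, suppose that $X \to C$ and
$B_1, \dots, B_\rho$ are defined over $K_0$, and that $X$ is split. Then every
point of $Z$ is rational over $K_0$.
\end{theorem}

\begin{proof}
The finite set $Z$ is defined over $K_0$. Its points are therefore algebraic
over $K_0$, and are permuted by the absolute Galois group. The retraction to
the skeleton is Galois equivariant, and since $X$ is split, the action on the
skeleton is trivial. Conjugate points of $Z$ thus have the same
tropicalization, and are equal by Proposition~\ref{prop:slice}.
\end{proof}

A field $F$ is \bfdef{large} if every irreducible $F$-variety with a smooth
$F$-point has a Zariski dense set of $F$-points. Equivalently, every finitely
generated $F$-subalgebra of $F((t))$ admits an $F$-algebra homomorphism to
$F$~\cite{Pop}. Both $\RR$ and $\QQ_p$ are large, by the implicit function
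theorem.

\begin{theorem}
\label{thm:real}
Let $F$ be a large field of characteristic zero, and suppose $\rho \geq 0$.
There is an \'etale double cover $X \to C$ over $F$, with $C$ of genus $g$ and
$X$ geometrically connected, and there are line bundles $B_1, \dots, B_\rho$ of
degree zero on $X$, such that the geometric points of
$$V^r(X) \cap \Theta_{B_1} \cap \dots \cap \Theta_{B_\rho}$$
are $2^\rho (g-1)!/H$ distinct line bundles, all defined over $F$.
\end{theorem}

\begin{proof}
We first work over $K_0 = F((t))$. Let $\Gamma$ be the folded chain, built from
edges of length one, in which each loop has $4g$ edges, each connecting segment
is one edge, and $v_k$ is adjacent to $w_k$ for $k \neq g$. It is generic,
since $r \leq N \leq g-1$. By~\cite[Appendix B]{Bak}, the graph $\Gamma/\iota$
is the dual graph of a regular model of a split curve $C$ over $K_0$. The
covering $\Gamma \to \Gamma/\iota$ defines an \'etale double cover of the
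special fibre, which extends uniquely to an \'etale double cover of the model.
Its generic fibre is a split curve $X$ with skeleton $\Gamma$.

By Hensel's lemma, every vertex of $\Gamma$ is the retraction of a point of
$X(K_0)$. On each loop there are $4g$ classes of degree zero supported on the
vertices, and $4g > 2\rho + 2r + 1$. We can therefore choose admissible
$B_1, \dots, B_\rho$ defined over $K_0$. By Theorem~\ref{thm:rational}, the $n$
points of $Z$ are rational over $K_0$. Since $X(K_0)$ is non-empty, they are
represented by line bundles $L_1, \dots, L_n$ defined over $K_0$.

The cover, the $B_l$ and the $L_i$ all extend to a family over a finitely
generated $F$-subalgebra $R \subset K_0$. The condition that the $L_i$ are
distinct and are exactly the geometric points of the intersection is
constructible on $\operatorname{Spec} R$, and holds at the generic point. After
inverting one element of $R$, we may assume that it holds everywhere, and that
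every fibre is an \'etale double cover of smooth geometrically connected
curves. Specializing along a homomorphism $R \to F$ gives the result.
\end{proof}

In particular, take $F = \RR$ and $g = 1 + \frac{r(r+1)}{2}$. For every $r$ we
obtain a real \'etale double cover for which $V^r$ consists of
$$\frac{\big(r(r+1)/2\big)!}{1!!\,3!!\dotsm(2r-1)!!}$$
distinct points, all of them real. By Theorem~\ref{thm:class}, this is the full
number of complex solutions. For $r = 2,3,4$ there are $2$, $16$ and $768$ real
points, in genus $4$, $7$ and $11$ respectively.

\end{document}
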